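\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\low}{low}

\title{Punctured Reed--Muller codes of optimal rate\\ with efficient list decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami, Jin and Xing constructed puncturings of the $n$-variate degree-$d$ Reed--Muller code with relative distance $1-\eps$ and rate $\Omega(\eps/d!)$, efficiently list decodable from a $1-\sqrt\eps$ fraction of errors, over fields of size $O(d^2/\eps^2)$. We obtain the optimal rate $\Omega(\eps)$, with an absolute constant, for all $n\ge2$ and all $d$, with the same distance, decoding radius and order of field size. This answers a question of Kopparty, Kumar and Sha, who asked for explicit polynomial evaluation codes of constant rate and distance when $n$ and $d$ are both large. As $n\to\infty$ our codes approach the Singleton bound, and over prime fields of linear size they can be list decoded up to capacity. Over fields of the optimal size $O(d/\eps)$, we improve the rate from $\Omega(\eps^2/d!)$ to $\Omega(\eps^2/d)$ and the radius from $1-\eps^{1/3}$ to $1-\sqrt\eps$.
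\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, $d\ge1$, and $\F=\F_q$ has characteristic $p$. Let $\cP_d$ be the space of polynomials of total degree at most $d$ in $\F[x_1,\dots,x_n]$, and put
\[
K=\dim\cP_d=\binom{n+d}{d}.
\]
Evaluating $\cP_d$ on a multiset $S$ of $N$ points of $\F^n$ gives a \emph{punctured Reed--Muller code}. If every nonzero polynomial vanishes on at most $\eps N<N$ of the points, the code has rate $K/N$ and relative distance at least $1-\eps$. This forces $K-1\le\eps N$, since any $K-1$ points are zeros of a nonzero polynomial. It also forces $q\ge d/\eps$, as one sees from the $d$ most frequent values of $x_1$. So the best possible rate is $O(\eps)$.

We call $S$ \emph{explicit} if it can be computed deterministically in time polynomial in $N$ and $q$. A decoder is \emph{efficient} if it runs in time polynomial in $N$ and $q$. The exponents do not depend on $n$ or $d$.

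\subsection{Previous results}

Explicit puncturings of polynomial length with large distance were given by Klivans and Spielman \cite{KS} over large fields, and by Bshouty \cite{Bsh} and Guruswami and Xing \cite{GX} over small fields. For constant $d$, Dvir and Shpilka \cite{DS} obtained length $O_d(n^d)$ with efficient correction of a $2^{-O(d)}$ fraction of errors. The best list-decodable puncturings we know of are due to Guruswami, Jin and Xing \cite{GJX}. They have relative distance $1-\eps$ and appear in the table below.

For a constant number of variables, Kopparty, Kumar and Sha \cite{KKS} constructed uniquely decodable puncturings whose rate $R$ and relative distance $\delta$ satisfy $R^{1/n}+\delta^{1/n}=1$. At distance $1-\eps$ this rate is about $(\eps/n)^n$. They record that only inverse polynomial rate was known when $n$ and $d$ are both large, and they pose two problems. The first is to achieve constant rate and distance explicitly in that regime. The second is to achieve $R+\delta=1-o(1)$ explicitly, with efficient decoding.

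In the univariate case, Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} recently showed that Reed--Solomon codes over prime fields can be list decoded up to capacity; see also Jeronimo \cite{Jer}. Their algorithm applies to subcodes, but it reaches capacity for a subcode only if the subcode has almost the full rate.

\subsection{New results}

We write $C$ for a sufficiently large absolute constant.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $d\ge1$ and $0<\eps<1$.
\begin{enumerate}
\item[(i)] There is an explicit set $S\subseteq\F_q^n$ giving rate at least $\eps/147$, provided one of the following holds:
\begin{enumerate}
\item[(a)] $q\ge CK/\eps$;
\item[(b)] $q$ is a square and $q\ge C(pd/\eps)^2$;
\item[(c)] $q=r^2\ge C(d/\eps)^2$, and $r^t\le K/d\le 2r^t$ for some integer $t\ge1$.
\end{enumerate}
\item[(ii)] For every prime power $q\ge Cd/\eps$ there is an explicit multiset $S$ in $\F_q^n$ giving rate at least $\eps^2/(Cd)$.
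\end{enumerate}
In both cases the code has relative distance at least $1-\eps$. It is efficiently list decodable from a $1-\sqrt\eps$ fraction of errors, with list size at most $2/\sqrt\eps$. In case (a) with $q$ prime, it is also list decodable from a $1-\eps$ fraction of errors in time $q^{O_\eps(1)}$.
\end{theorem}

\begin{center}
\begin{tabular}{l|c|c|c}
 & field size & rate & decoding radius\\ \hline
\cite[Theorem 1.1(i)]{GJX} & $O(d^2/\eps^2)$ & $\Omega(\eps/d!)$ & $1-\eps^{1/2}$\\
Theorem \ref{thm:main}(i) & $O(d^2/\eps^2)$ & $\Omega(\eps)$ & $1-\eps^{1/2}$\\ \hline
\cite[Theorem 1.1(ii)]{GJX} & $O(d/\eps)$ & $\Omega(\eps^2/d!)$ & $1-\eps^{1/3}$\\
Theorem \ref{thm:main}(ii) & $O(d/\eps)$ & $\Omega(\eps^2/d)$ & $1-\eps^{1/2}$
\end{tabular}
\end{center}

Condition (b) with $p=2$ gives field size $O(d^2/\eps^2)$ for every $n$ and $d$. Condition (c) covers every square $q\ge C(d/\eps)^2$, for each $d$ and infinitely many $n$. The construction in \cite[Corollary 6.2]{GJX} also takes $q$ square. It implicitly needs a condition like (c) as well, because the genus in the tower of curves it uses grows by a factor of about $r$ at each step.

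When $n$ is large, the constant in the rate can also be made optimal.

\begin{theorem}\label{thm:singleton}
Let $0<\eta<1$, $n\ge C/\eta^2$ and $d\ge1$. Let $N$ be an integer with $0<R:=K/N\le1-\eta$. Suppose that $q\ge CN$, or that $q$ is a square with $\sqrt q\ge Cpd/(\eta^2R)$. Then there is an explicit set of $N$ points giving rate $R$ and relative distance at least $1-(1+\eta)R$. The code is efficiently list decodable from a $1-\sqrt{(1+\eta)R}$ fraction of errors. If $q\ge CN$ is prime, it is list decodable from a $1-R-\eta$ fraction of errors in time $q^{O_\eta(1)}$.
\end{theorem}

With explicitness as defined above, Theorem \ref{thm:main}(i) solves the first problem of \cite{KKS}. Theorem \ref{thm:singleton} solves the second whenever $n\to\infty$, with $d$ arbitrary. We do not settle the second problem for bounded $n$, and we do not claim that the rate in Theorem \ref{thm:main}(ii) is optimal.

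The underlying Reed--Solomon and algebraic-geometry decoders are known. What is new is the following embedding. It realizes $\cP_d$ as a subcode of constant relative dimension in such a code, and of almost full dimension when $n$ is large.

\begin{theorem}\label{thm:embed}
Let $e$ be an integer with $1\le e\le\sqrt n$, and let $q\ge81d^2e^2$. Let $E/\F_q$ be a function field of genus $g$ with a rational place $P_\infty$ and at least $13K/d$ other rational places. Put
\[
D=\left\lfloor\Big(1+\frac{60}{e}\Big)\frac Kd+12eg\right\rfloor .
\]
There are $f_0,\dots,f_n\in\mathcal L(DP_\infty)$ whose $K$ monomials of degree $d$ are linearly independent over $\F_q$. Given bases of the spaces $\mathcal L(jP_\infty)$, $j\le dD$, by their values at a common set of more than $dD$ rational places, such functions can be found deterministically in time polynomial in $K$, $q$ and the input size.
\end{theorem}

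Linear independence requires $dD\ge K-1$, so the main term $K/d$ is best possible.

\subsection{Method}

As in \cite{GJX}, we substitute functions on a curve for the variables. There the functions are chosen using a Sidon set, which costs the factor $d!$. Simply passing the curve through $K$ interpolation points gives degree about $K$, and hence rate $\Omega(\eps/d)$. The difficulty is to gain the last factor $d$. We do this in three steps.

First, we greedily find about $K/(de)$ rational curves of degree $e$ that together determine almost all of $\cP_d$. Second, we glue them into a single map from the given curve. Gluing needs a generic parameter, which a small field may not contain, so a small kernel remains. Third, we remove this kernel using a perturbation lemma that holds over every finite field.

Degeneration to reducible curves is the classical approach to maximal rank theorems for general curves over algebraically closed fields \cite{Hir,BE}. Lemma \ref{lem:arc} is an algorithmic analogue of Green's restriction theorem \cite{Gre}, and Lemma \ref{lem:val} is in the spirit of the Dedekind--Mertens lemma. None of these results is assumed: the proof of Theorem \ref{thm:embed} uses only linear algebra and Riemann--Roch. The field reduction in Theorem \ref{thm:main}(ii) follows \cite{Bsh,GX,GJX}.

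\section{Preliminaries}

Put $\kappa=K/d$ and $K_j=\binom{n+j}{j}$. From $K=\sum_j\binom nj\binom dj$ and $n\ge2$ we get
\begin{equation}\label{eq:K}
\kappa\ge n,\qquad K\ge nd^2/4 .
\end{equation}

Let $F\in\cP_d$, and let $f=(f_0,\dots,f_n)$ be a tuple in a commutative $\F$-algebra. We write $F[f]$ for the value at $f$ of the form $x_0^dF(x_1/x_0,\dots,x_n/x_0)$. An \emph{$e$-arc} is a tuple $\gamma\in\F[\tau]^{n+1}$ whose entries have degree at most $e$. For a subspace $W\subseteq\cP_d$, let $\rk(W;\gamma_1,\dots,\gamma_m)$ be the rank on $W$ of the linear map $F\mapsto(F[\gamma_1],\dots,F[\gamma_m])$. For a single $e$-arc this rank is at most $de+1$.

Given $E$ and $P_\infty$, let $\cO$ be the ring of functions with no pole outside $P_\infty$. Write $\deg$ for the pole order at $P_\infty$, and put $\cO_j=\mathcal L(jP_\infty)$. The ring $\cO$ is a domain. A nonzero $u\in\cO$ has $\deg u\ge0$ and has at most $\deg u$ zeros. The Riemann--Roch theorem \cite{Sti} gives the following, for distinct rational places $P_1,\dots,P_m\ne P_\infty$.
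\begin{enumerate}
\item[(R1)] Some nonzero $u\in\cO_{m+g}$ vanishes at $P_1,\dots,P_m$.
\item[(R2)] Evaluation at $P_1,\dots,P_m$ maps $\cO_{m+2g}$ onto $\F^m$.
\item[(R3)] Every integer $j\ge2g$ is the degree of an element of $\cO$.
\end{enumerate}

\begin{lemma}[Specialization]\label{lem:spec}
Let $M(s)$ be a matrix over $\F[s]$ with entries of degree at most $\delta$ and rank at least $\rho$ over $\F(s)$.
\begin{enumerate}
\item[(a)] If $q>\delta\rho+1$, then $M(s_0)$ has rank at least $\rho$ for some nonzero $s_0\in\F$.
\item[(b)] For any $q$, the matrix $M(s_0)$ has rank at least $\rho-\delta\rho/q$ for some $s_0\in\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $\rho\times\rho$ submatrix with nonzero determinant. The determinant has degree at most $\delta\rho$, which gives (a). If the submatrix has corank $j$ at $s_0$, then $(s-s_0)^j$ divides its determinant. So its coranks at the $q$ elements of $\F$ sum to at most $\delta\rho$, which gives (b).
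\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\gamma_1,\dots,\gamma_m$ be $e$-arcs, and let $P_1,\dots,P_m\ne P_\infty$ be rational places. Suppose that $0\ne u\in\cO$ vanishes at every $P_j$, and that $a_0,\dots,a_e\in\cO^{n+1}$ satisfy $\sum_ia_i(P_j)\tau^i=\gamma_j$ for every $j$. Put
\[
f_s=\sum_{i=0}^e s^iu^{e-i}a_i\in\cO[s]^{n+1}.
\]
For every subspace $W\subseteq\cP_d$, the matrix of $F\mapsto F[f_s]$ on $W$ has entries of degree at most $de$ in $s$, and its rank over $\F(s)$ is at least $\rk(W;\gamma_1,\dots,\gamma_m)$.
\end{lemma}
\begin{proof}
The degree bound is clear. Choose $F_1,\dots,F_\rho\in W$ such that the tuples $(F_l[\gamma_j])_j$ are linearly independent. Suppose that the $F_l[f_s]$ are dependent over $\F(s)$. After clearing denominators and common factors, we have $\sum_lc_l(s)F_l[f_s]=0$ with $c_l\in\F[s]$ and some $c_l(0)\ne0$.

Substitute $s=u\tau$. Since $f_{u\tau}=u^e\sum_ia_i\tau^i$, we may cancel $u^{de}$ to obtain
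\[
\sum_lc_l(u\tau)\,F_l\Big[\sum_ia_i\tau^i\Big]=0\qquad\text{in }\cO[\tau].
\]
Evaluating at $P_j$ gives $\sum_lc_l(0)F_l[\gamma_j]=0$ for every $j$, a contradiction.
\end{proof}

We also use the following observation. Given nonzero polynomials whose degrees sum to less than $q$, we can efficiently find a point of $\F^n$ at which none of them vanishes. Indeed, fix the variables one at a time, keeping all the polynomials nonzero. At each step, a polynomial of degree $j$ excludes at most $j$ values.

\section{A few arcs determine almost every coefficient}

In this section $1\le e\le\sqrt n$ and $q\ge81d^2e^2$. All algorithms are deterministic and run in time polynomial in $K$ and $q$.

\begin{lemma}\label{lem:arc}
Let $r\ge1$ be an integer. Given a subspace $W\subseteq\cP_d$ with $\dim W>(e+1)K_{r-1}$, we can find an $e$-arc $\gamma$ with $\rk(W;\gamma)\ge er+1$.
\end{lemma}

\begin{proof}
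For a subspace $V\subseteq\cP_d$, let $\low(V)$ be the span of the lowest-degree homogeneous parts of its nonzero elements. It is graded, that is, it is the direct sum of its homogeneous pieces. Gaussian elimination, with monomials ordered by increasing degree, gives a basis of $V$ whose lowest parts form a basis of $\low(V)$. In particular $\dim\low(V)=\dim V$. For $y\in\F^n$ put $V^y=\{F(x+y):F\in V\}$.

\medskip\noindent\emph{Step 1: it suffices to treat $\low(V^y)$ in place of $V$.}
Suppose we have an $e$-arc $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\rk(\low(V^y);\gamma)=\rho$. Choose a basis $(F_l)$ of $V$ such that the lowest parts of the $F_l(x+y)$, of degrees $o_l$, form a basis of $\low(V^y)$. Each $G_l=s^{-o_l}F_l(y+sx)$ is a polynomial of degree at most $d$ in $s$, and at $s=0$ the $G_l$ become that basis. So the $G_l[\gamma]$ have rank at least $\rho$ over $\F(s)$.

Since $q>d(de+1)+1$, Lemma \ref{lem:spec}(a) gives a value $s_0\ne0$ at which they have rank at least $\rho$. We find it by trying all values. The $e$-arc
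\[
\gamma'=(\gamma_0,\ y_1\gamma_0+s_0\gamma_1,\ \dots,\ y_n\gamma_0+s_0\gamma_n)
\]
then satisfies $\rk(V;\gamma')\ge\rho$.

\medskip\noindent\emph{Step 2: reduction to a translation-invariant space.}
Start with $V=\low(W)$. While $V^y\ne V$ for some standard unit vector $y$, replace $V$ by $\low(V^y)$. We claim that this stops within $(d+1)K$ rounds.

Put $U=V^y$, and let $\pi_j$ delete all terms of degree greater than $j$. Subscripts on a graded space denote its homogeneous pieces. Translation preserves degree, so for every $j$,
\[
\sum_{i\le j}\dim\low(U)_i=\dim\pi_j(U)\ \ge\ \dim(U\cap\cP_j)=\sum_{i\le j}\dim V_i .
\]
If equality holds for all $j$, then $\pi_j(U)\subseteq U$ for all $j$, so $U$ is graded. For homogeneous $F\in V$, the space $U$ then contains the top part of $F(x+y)$, which is $F$. This gives $U=V$. Hence each round strictly increases the integer $\sum_{j\le d}\sum_{i\le j}\dim V_i\le(d+1)K$, which proves the claim.

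Applying Step 1 to the rounds in reverse order, we see that it suffices to find an arc for the final space $V$. This space is graded, is invariant under the unit translations, and has dimension $\dim W$.

\medskip\noindent\emph{Step 3: many homogeneous pieces of $V$ are large.}
We show that
\begin{equation}\label{eq:rho}
\rho_0:=\sum_{j=0}^d\min(e,\dim V_j)\ \ge\ er+1 .
\end{equation}
Let $\cA$ be the set of exponent vectors of the lexicographically leading monomials of the nonzero homogeneous elements of $V$. It has exactly $\dim V_j$ elements $\alpha$ with $|\alpha|=j$, where $|\alpha|=\sum_i\alpha_i$.

The set $\cA$ is closed under replacing a coordinate by zero. To see this, let $F=\sum_\beta c_\beta x^\beta\in V_j$ have leading exponent $\alpha$, and let $y$ be the $i$th unit vector. The part of $F(x+y)$ of degree $j-\alpha_i$ lies in $V$ and equals
\[
\sum_{\beta:\ \beta_i\ge\alpha_i}c_\beta\binom{\beta_i}{\alpha_i}\,x^\beta/x_i^{\alpha_i}.
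\]
Its leading monomial is $x^\alpha/x_i^{\alpha_i}$, in every characteristic. Consequently $0\in\cA$, and for $\alpha\in\cA$ every prefix $\alpha^{(i)}=(\alpha_1,\dots,\alpha_i,0,\dots,0)$, $1\le i\le n$, lies in $\cA$.

Let $J=\{j\ge1:\dim V_j\ge e\}$ and $\sigma=|J|$. Call $\alpha\in\cA$ \emph{rare} if $|\alpha|\notin J\cup\{0\}$, and let $\mu$ be the number of rare vectors. Then $\rho_0=1+e\sigma+\mu$. We count the elements $\alpha$ of $\cA$ in two classes.
\begin{itemize}
\item Suppose that no prefix of $\alpha$ is rare. Then $\alpha$ is determined by the nondecreasing sequence $|\alpha^{(1)}|,\dots,|\alpha^{(n)}|$ in $J\cup\{0\}$. There are $K_\sigma$ such sequences.
\item Otherwise let $i$ be the last index with $\alpha^{(i)}$ rare. Then $\alpha$ is determined by the vector $\alpha^{(i)}$ and the nondecreasing sequence $|\alpha^{(i+1)}|,\dots,|\alpha^{(n)}|$ in $J$, whose length $n-i\le n-1$ determines $i$. There are at most $\mu\binom{n-1+\sigma}{\sigma}$ choices.
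\end{itemize}
Put $\lambda=\sigma+\lfloor\mu/e\rfloor$, so that $\mu\le e(\lambda-\sigma+1)$. Since $\binom{n-1+j}{j}$ is nondecreasing in $j$,
\[
\dim W=|\cA|\le K_\sigma+e\sum_{j=\sigma}^{\lambda}\binom{n-1+j}{j}\le(e+1)K_\lambda .
\]
The hypothesis forces $\lambda\ge r$. As $\rho_0\ge1+e\lambda$, this proves \eqref{eq:rho}.

\medskip\noindent\emph{Step 4: the arc.}
Choose $v_1,\dots,v_e\in\F^n$ successively, as follows. For each $j$, take a nonzero element of $V_j$ vanishing at the points already chosen, if there is one. Then choose a point at which none of these elements vanishes. This is possible because $d(d+1)/2<q$. At the end, evaluation of $V_j$ at $v_1,\dots,v_e$ has rank $\min(e,\dim V_j)$ for every $j$. Since $V$ is graded, its joint rank on the $1$-arcs $(1,\tau v_1),\dots,(1,\tau v_e)$ is $\rho_0$.

Take distinct $b_1,\dots,b_e\in\F$. Let $u=\prod_i(X-b_i)$, and let $v\in\F[X]^n$ have degree less than $e$ and satisfy $v(b_i)=v_i$. Apply Lemma \ref{lem:glue} to the above $1$-arcs, with $\cO=\F[X]$, $a_0=(1,0,\dots,0)$ and $a_1=(0,v)$. It shows that $V$ has rank at least $\rho_0$ on $(u,sv)$ over $\F(s)$. Since $\rho_0\le de+1$, Lemma \ref{lem:spec}(a) gives $s_0\in\F$ for which $V$ has rank at least $\rho_0$ on $(u,s_0v)$. After renaming $X$ as $\tau$, this is the required $e$-arc.
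\end{proof}

\begin{lemma}\label{lem:cover}
We can find $e$-arcs $\gamma_1,\dots,\gamma_m$ with
\[
em\le(1+12/e)\kappa\qquad\text{and}\qquad\rk(\cP_d;\gamma_1,\dots,\gamma_m)\ge K-e-1 .
\]
\end{lemma}
\begin{proof}
For $1\le i\le K$, let $r(i)$ be the least $r\ge1$ with $i\le(e+1)K_r$. This function is nondecreasing and at most $d$. Start with $W=\cP_d$. While $w=\dim W>e+1$, we have $w>(e+1)K_{r(w)-1}$, so Lemma \ref{lem:arc} gives an arc on which $W$ has rank $\rho\ge e\,r(w)$. Record this arc, and replace $W$ by the subspace vanishing on it.

In this round $\sum_{w-\rho<i\le w}1/r(i)\ge e$, and different rounds use disjoint ranges of $i$. Also $1/r(i)=1/d+\sum_{r=r(i)}^{d-1}1/(r(r+1))$, and at most $(e+1)K_r$ indices $i$ have $r(i)\le r$. Therefore
\[
em\le\sum_{i=1}^K\frac1{r(i)}\le\kappa+(e+1)\sum_{r=1}^{d-1}\frac{K_r}{r(r+1)} .
\]
For $r\ge1$ we have
\[
\frac{K_r}{r(r+1)}\le\frac{3K_r}{(r+1)(r+2)}=\frac{3}{n(n-1)}\binom{n+r}{n-2},
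\]
and
\[
\sum_{r=1}^{d-1}\binom{n+r}{n-2}\le\binom{n+d}{n-1}=\frac{nK}{d+1}.
\]
Hence $em\le\kappa\,(1+3(e+1)/(n-1))$. Finally, $e+1\le2e$ and $n-1\ge n/2\ge e^2/2$.
\end{proof}

\section{Perturbation over a small field}

Suppose that $F\mapsto F[f]$ is injective on a space $W$, and let $a$ be any tuple. Then $F\mapsto F[hf+a]$ is injective on $W$ for all but $d\dim W$ scalars $h$. This is useless when $q$ is small compared with $\dim W$. We instead let $h$ range over a $c$-dimensional space of functions with widely spaced degrees, and prove a bound on the number of bad $h$ that does not depend on $q$.

Fix integers $b,c\ge1$ and nonzero $h_1,\dots,h_c\in\cO$ with $\deg h_i-\deg h_{i-1}=b$ for $2\le i\le c$. Let $z=(z_1,\dots,z_c)$ be variables, and put
\[
H(z)=h_1z_1+\dots+h_cz_c\in\cO[z].
\]
Write $\F[z]_t$ and $\cO[z]_t$ for the forms of degree $t$ in $z$.

\begin{lemma}\label{lem:val}
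Let $t\ge1$, and let $\phi:\F[z]_t\to\cO_A$ be a nonzero $\F$-linear map. Suppose that its $\cO$-linear extension $\phi:\cO[z]_t\to\cO$ vanishes on $H\cdot\cO[z]_{t-1}$. Then $tb\le A$.
\end{lemma}
\begin{proof}
For every monomial $\nu$ of degree $t-1$ we have $h_1\phi(z_1\nu)=-\sum_{i\ge2}h_i\phi(z_i\nu)$. If $\phi$ vanished on all monomials free of $z_1$, induction on the exponent of $z_1$ would give $\phi=0$. So some monomial $z^\alpha=z_2^{\alpha_2}\cdots z_c^{\alpha_c}$ of degree $t$ has $\phi(z^\alpha)\ne0$. Choose one of largest weight $\sum_ii\alpha_i$.

Put $U_i=\sum_{j\ge i}h_jz_j$ and $L_i=\sum_{j<i}h_jz_j$. Every monomial of $\prod_{i\ge2}U_i^{\alpha_i}$ other than $z^\alpha$ is free of $z_1$ and has larger weight. Moreover $U_i\equiv-L_i\pmod H$. Hence
\[
\phi(z^\alpha)\prod_{i\ge2}h_i^{\alpha_i}=\phi\Big(\prod_{i\ge2}U_i^{\alpha_i}\Big)=(-1)^t\phi\Big(\prod_{i\ge2}L_i^{\alpha_i}\Big).
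\]
The left side has degree at least $\sum_i\alpha_i\deg h_i$. The right side has degree at most $A+\sum_i\alpha_i\deg h_{i-1}$. Subtracting gives $tb\le A$.
\end{proof}

\begin{lemma}[Perturbation]\label{lem:pert}
Let $f\in\cO_B^{\,n+1}$ and $a\in\cO^{n+1}$. Suppose that $F\mapsto F[f]$ is injective on a subspace $W\subseteq\cP_d$. Let $T\ge d$ be an integer with
\begin{equation}\label{eq:T}
(T-d+1)\,b>dB+(d-1)\deg h_c .
\end{equation}
Then $F\mapsto F[H(\zeta)f+a]$ is injective on $W$ for all but at most $\binom{T-1+c}{c}\dim W$ points $\zeta\in\F^c$.
\end{lemma}
\begin{proof}
For each bad point $\zeta$, choose $0\ne F_\zeta\in W$ with $F_\zeta[H(\zeta)f+a]=0$. Suppose that there are more bad points than claimed. There are $\binom{T-1+c}{c}$ monomials in $z$ of degree less than $T$. By counting linear equations, we can find scalars $\lambda_\zeta$, not all zero, such that the linear map
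\[
\psi:\F[z]\to W,\qquad\psi(Q)=\sum_{\zeta\text{ bad}}\lambda_\zeta Q(\zeta)F_\zeta,
\]
vanishes on all these monomials. The map $\psi$ is nonzero, since $Q$ can be the indicator function of any point of $\F^c$. Let $t\ge T$ be the least degree of a monomial on which $\psi$ does not vanish. Define
\[
\phi:\F[z]_t\to\cO_{dB},\qquad\phi(Q)=\psi(Q)[f].
\]
By the injectivity assumption, $\phi\ne0$. Extend $\phi$ to $\cO[z]_t$ by $\cO$-linearity.

Expand $F[H(z)f+a]=\sum_{|\beta|\le d}z^\beta M_\beta(F)$, where the maps $M_\beta:W\to\cO$ are $\F$-linear. The part of degree $d$ in $z$ is $H^dF[f]$. For every monomial $\nu$ of degree $t-d$,
\[
0=\sum_\zeta\lambda_\zeta\nu(\zeta)F_\zeta[H(\zeta)f+a]
=\sum_{|\beta|\le d}M_\beta\big(\psi(\nu z^\beta)\big)
=\sum_{|\beta|=d}M_\beta\big(\psi(\nu z^\beta)\big)
=\phi(H^d\nu).
\]
The third equality uses the minimality of $t$.

For $0\le j\le d$, define $\phi_j$ on $\F[z]_{t-j}$ by $\phi_j(Q)=\phi(H^jQ)$. We have $\phi_0\ne0$ and $\phi_d=0$, so there is $j\le d-1$ with $\phi_j\ne0$ and $\phi_{j+1}=0$. The values of $\phi_j$ have degree at most $dB+j\deg h_c$, and its $\cO$-linear extension vanishes on multiples of $H$. Lemma \ref{lem:val} gives $(t-j)b\le dB+j\deg h_c$. This contradicts \eqref{eq:T}.
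\end{proof}

\section{Proof of Theorem \ref{thm:embed}}

By \eqref{eq:K} we have $\kappa\ge e^2$. Let $P_1,P_2,\dots$ be distinct rational places other than $P_\infty$. We will use at most $13\kappa$ of them.

\medskip\noindent\emph{Gluing the arcs.}
Take the arcs $\gamma_1,\dots,\gamma_m$ of Lemma \ref{lem:cover}. We have $m\le13\kappa$, and $m\ge1$ since $K>e+1$. By (R1) and (R2), Lemma \ref{lem:glue} applies with $\deg u\le m+g$ and with all entries of the $a_i$ of degree at most $m+2g$. Specialize $s$ using Lemma \ref{lem:spec}(b). We obtain a tuple $f'$, with entries of degree at most $(e+1)m+(e+2)g$, such that $U=\{F\in\cP_d:F[f']=0\}$ has dimension
\[
w\le e+1+\frac{deK}{q}\le\frac{2\kappa}{e}+\frac{\kappa}{81e}\le\frac{3\kappa}{e}.
\]

\noindent\emph{Removing the kernel.}
Since $q>d$, we can successively find $y_1,\dots,y_w\in\F^n$ such that no nonzero element of $U$ vanishes at all of them. Put
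\[
W=\{F\in\cP_d:F(y_1)=\dots=F(y_w)=0\},
\]
so that $W\cap U=0$. By (R1), choose $0\ne u'\in\cO_{w+g}$ vanishing at $P_1,\dots,P_w$. By (R2), choose $a\in\cO_{w+2g}^{\,n+1}$ with $a(P_j)=(1,y_j)$ for $j\le w$. The map $F\mapsto F[u'f']=(u')^dF[f']$ is injective on $W$, and the entries of $u'f'$ have degree at most
\[
B=(e+1)m+w+(e+3)g .
\]

Let $c$ be the least positive integer with $q^c>K^2$, and put
\[
b=\left\lceil\frac{B+2g}{ce}\right\rceil,\qquad T=dc(e+1).
\]
By (R3), choose $h_1,\dots,h_c$ with $\deg h_i=2g+(i-1)b$. Condition \eqref{eq:T} holds, because
\[
(T-d+1)b=dceb+d(c-1)b+b>d(B+2g)+d(c-1)b=dB+d\deg h_c .
\]
Apply Lemma \ref{lem:pert} to $u'f'$, $a$ and $W$. The number of bad points $\zeta\in\F^c$ is at most
\[
K\binom{T-1+c}{c}\le K\Big(\frac{3(T+c)}{c}\Big)^c\le K(9de)^c\le Kq^{c/2}<q^c .
\]
So a good $\zeta$ exists. There are only $q^c\le qK^2$ candidates, and we test each by a rank computation. For a good $\zeta$, put
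\[
f=H(\zeta)\,u'f'+a .
\]
Suppose that $F\in\cP_d$ and $F[f]=0$. Evaluating at $P_j$ gives $F(y_j)=0$ for all $j\le w$. So $F\in W$, and then $F=0$ because $\zeta$ is good. Thus the degree-$d$ monomials in the entries of $f$ are linearly independent.

\medskip\noindent\emph{The degree.}
The bounds on $m$ and $w$ give
\[
B+2g\le\Big(1+\frac1e\Big)\Big(1+\frac{12}e\Big)\kappa+\frac{3\kappa}e+(e+5)g\le\Big(1+\frac{28}e\Big)\kappa+(e+5)g .
\]
Since $q^{c-1}\le K^2$ and $\sqrt q\ge9d$, we also have
\[
c-1\le\frac{\log(d\kappa)}{\log(9d)}\le\max(1,\log_9\kappa)\le\sqrt\kappa\le\frac\kappa e .
\]
Therefore every entry of $f$ has degree at most
\[
B+2g+(c-1)b\le\Big(1+\frac1e\Big)(B+2g)+c-1\le\Big(1+\frac{58}e\Big)\kappa+12eg .
\]

All functions computed by the algorithm lie in $\cO_{dD}$. They are represented faithfully by their evaluation vectors, and products are computed pointwise. Choosing the functions in (R1)--(R3) and testing ranks is then linear algebra. This proves the theorem. \qed

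\section{The codes}

\subsection{Known results that we use}

\noindent\textbf{The Garcia--Stichtenoth tower} \cite{GSt}. Let $q=r^2$, and let $E_t=\F_q(\xi_1,\dots,\xi_t)$, where $\xi_{i+1}^r+\xi_{i+1}=\xi_i^r/(\xi_i^{r-1}+1)$. This field has degree $r^{t-1}$ over $E_1$ and genus at most $r^t$. The pole of $\xi_1$ is totally ramified, and $P_\infty$ is the place above it. The $r^2-r$ places $\xi_1=\alpha\in\F_q$ with $\alpha^r+\alpha\ne0$ split completely, and we evaluate at the places above them. For $t\ge2$ the extension $E_t/E_{t-1}$ is Galois, with group consisting of the $r$ translations $\xi_t\mapsto\xi_t+\beta$, $\beta^r+\beta=0$. Generator matrices of the codes given by $\mathcal L(jP_\infty)$ can be computed deterministically in time polynomial in their length \cite{SAKSD}.

\medskip\noindent\textbf{List recovery} (\cite{GSu} and \cite[Chapter 6]{Gur}; this is also the decoder used in \cite{GJX}). On the rational function field or on $E_t$, take $N$ evaluation places and a list of at most $L$ field elements at each. The functions of $\cO_Z$ whose value lies in the list at more than $\sqrt{LZN}$ of these places can all be found in time polynomial in $q$ and the total number of evaluation places.

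\medskip\noindent\textbf{Decoding to capacity} (\cite{BCPZZ}, in the form of \cite[Theorem 1.1]{Jer}). Fix $\theta\in(0,1)$. Let $q\ge N$ be prime and let $1\le k\le(1-\theta)N$. Given a received word on any $N$ distinct points of $\F_q$, all polynomials of degree less than $k$ with at least $k+\lceil\theta N\rceil$ agreements can be found deterministically in time $q^{O_\theta(1)}$. The cited statement assumes $N\ge N_0(\theta)$; for smaller $N$, exhaustive search suffices.

\medskip\noindent\textbf{The Johnson bound.} If distinct codewords agree on at most a $\theta^2/2$ fraction of positions, then at most $2/\theta$ codewords agree with any given word on at least a $\theta$ fraction. Indeed, if $L\ge1$ such codewords have agreement fractions summing to $s\ge L\theta$, Cauchy--Schwarz gives $s^2\le s+L^2\theta^2/2\le s+s^2/2$, so $s\le2$.

\medskip
We need the intermediate fields of the tower, a standard device (see \cite{Bal}).

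\begin{lemma}\label{lem:curves}
Let $q=r^2$, and let $M\ge1$ be a power of $p$. There is a function field over $\F_q$ of genus at most $rM$, with a rational place $P_\infty$ and $(r^2-r)M$ other specified rational places. The evaluations of bases of $\cO_j$, $j<(r^2-r)M$, at these places can be computed in time polynomial in $M$ and $q$. List recovery as above also takes polynomial time.
\end{lemma}
\begin{proof}
Choose $t\ge2$ with $r^{t-2}\le M\le r^{t-1}$, and a subgroup $\Gamma$ of $\mathrm{Gal}(E_t/E_{t-1})$ of order $r^{t-1}/M$. Let $E$ be its fixed field. The Hurwitz formula gives $|\Gamma|(g(E)-1)\le g(E_t)-1<r^t$, so $g(E)\le rM$. The $\Gamma$-orbits of the evaluation places of $E_t$ give $(r^2-r)M$ rational places of $E$.

The space $\cO_j$ of $E$ consists of the $\Gamma$-invariant elements of the space $\cO_{j|\Gamma|}$ of $E_t$. For $j<(r^2-r)M$, evaluation is injective on the latter space. So invariance is the linear condition that the evaluation vector be constant on orbits.

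For list recovery, repeat each list along its orbit, decode on $E_t$, and keep the invariant outputs. This multiplies $Z$, $N$ and the number of agreements by the same factor $|\Gamma|$.
\end{proof}

\subsection{From the embedding to an evaluation set}

\begin{prop}\label{prop:code}
Let $1\le e\le\sqrt n$ and $N\ge K$ be integers, and put $Z=\lfloor(1+72/e)K\rfloor$. Assume one of the following:
\begin{enumerate}
\item[(A)] $q\ge400N$;
\item[(B)] $q=r^2$ with $r\ge400pe^2N/\kappa$;
\item[(C)] $q=r^2$ with $r\ge800e^2N/\kappa$, and $r^t\le\kappa/e^2\le2r^t$ for some integer $t\ge1$.
\end{enumerate}
Then there is an explicit set $S$ of $N$ distinct points of $\F_q^n$ on which every nonzero $F\in\cP_d$ has at most $Z$ zeros. Given lists of size at most $L$ at these points, all $F$ whose value lies in more than $\sqrt{LZN}$ of the lists can be found efficiently. In case (A) the code is, up to known nonzero coordinate multipliers, a subcode of a Reed--Solomon code of degree $Z$.
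\end{prop}
\begin{proof}
In every case $q\ge81d^2e^2$. In case (A) this follows from \eqref{eq:K}, and in the other cases from $N/\kappa\ge d$. We choose a function field of genus $g\le\kappa/e^2$ with at least $200N$ evaluation places.
\begin{itemize}
\item In case (A), take the rational function field.
\item In case (B), if $\kappa/e^2<r$ then $q>r\kappa/e^2\ge400N$, and (A) applies. Otherwise use Lemma \ref{lem:curves} with $rM\le\kappa/e^2<prM$. The number of places is $(r-1)rM\ge r\kappa/(2pe^2)\ge200N$.
\item In case (C), use Lemma \ref{lem:curves} with $M=r^{t-1}$. The number of places is at least $r\kappa/(4e^2)\ge200N$.
\end{itemize}
Theorem \ref{thm:embed} gives $f=(f_0,\dots,f_n)$ with $dD\le Z\le73K$. Thus $F\mapsto F[f]$ is an injective linear map $\cP_d\to\cO_Z$. Taking $F=1$ shows that $f_0\ne0$. Discard the places where $f_0$ vanishes; at least $127N$ places remain. To each remaining place $P$ assign the point
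\[
y(P)=\big(f_1(P)/f_0(P),\dots,f_n(P)/f_0(P)\big).
\]
Then
\begin{equation}\label{eq:eval}
F[f](P)=f_0(P)^d\,F(y(P)).
\end{equation}

We claim that at least $N$ distinct points $y(P)$ occur. Otherwise the $K-1$ most frequent points (or all of them, if there are fewer) account for at least $127(K-1)$ places. This exceeds $73K$, since $K\ge3$. Some nonzero $F\in\cP_d$ vanishes at these points. By \eqref{eq:eval}, the nonzero function $F[f]\in\cO_Z$ then has more than $Z$ zeros, a contradiction.

Choose $N$ places with distinct points $y(P)$, and let $S$ consist of these points. The bound on zeros and the statement about case (A) follow from \eqref{eq:eval}. To decode, multiply the list at $y(P)$ by $f_0(P)^d$ and run list recovery for $\cO_Z$. For each output $G$, solve the linear system $F[f]=G$, discarding $G$ if there is no solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
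Apply Proposition \ref{prop:code} with $e=1$ and $N=\lceil146K/\eps\rceil\le147K/\eps$. For large $C$, conditions (a), (b), (c) imply (A), (B), (C) respectively. We have $Z=73K\le\eps N/2$, so the relative distance is at least $1-\eps/2$. Since $\sqrt\eps\,N>\sqrt{ZN}$, the decoder finds all codewords with agreement fraction at least $\sqrt\eps$. By the Johnson bound there are at most $2/\sqrt\eps$ of them.

In case (a) with $q$ prime, use the capacity decoder with $k=Z+1$ and $\theta=\eps/8$. It finds all codewords with at least $\eps N$ agreements, because $k+\lceil\theta N\rceil\le5\eps N/8+2\le\eps N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singleton}]
Take $e=\lceil144/\eta\rceil$. For large $C$ we have $e\le\sqrt n$, and (A) or (B) holds. Proposition \ref{prop:code} applies with $Z\le(1+\eta/2)K$, which gives the distance and the first decoding claim. If $q\ge CN$ is prime, use case (A) and the capacity decoder with $k=Z+1$ and $\theta=\eta/8$. Since $N\ge n\ge C/\eta^2$,
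\[
k+\lceil\theta N\rceil\le K+5\eta N/8+2\le(R+\eta)N\le N ,
\]
as required.
\end{proof}

\subsection{Fields of optimal size}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply Proposition \ref{prop:code} over $\F_{q^4}$, with $e=1$ and length $N'=\lceil64\cdot73K/\eps\rceil$. Here $r=q^2$, and (B) holds because $r/p\ge q\ge Cd/\eps$. We obtain a set $S'\subseteq\F_{q^4}^n$ with $\delta:=Z/N'\le\eps/64$.

Fix $\omega$ with $\F_{q^4}=\F_q(\omega)$. Write each $y\in S'$ as $y=v_y(\omega)$, where $v_y\in\F_q[\tau]^n$ has degree at most $3$. Fix a set $I\subseteq\F_q$ of size $\ell=\lceil24d/\eps\rceil$, and let $S$ be the multiset
\[
S=\big(v_y(\alpha)\big)_{y\in S',\ \alpha\in I}.
\]
Its size is $N'\ell=O(dK/\eps^2)$.

\medskip\noindent\emph{Distance.}
Let $0\ne F\in\cP_d$. The block of its codeword indexed by $y$ is the evaluation on $I$ of $F(v_y(\tau))$. This polynomial has degree at most $3d$, and its value at $\omega$ is $F(y)$. It is therefore nonzero for all but a $\delta$ fraction of the blocks. The fraction of zeros of $F$ on $S$ is at most
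\[
\delta+3d/\ell\le\eps/64+\eps/8<\eps/2 .
\]
This gives the rate and the distance, and the Johnson bound gives the list size.

\medskip\noindent\emph{Decoding.}
Put $\theta_0=\sqrt\eps/2$, so that $3d/\ell\le\theta_0^2/2$. For each $\theta\in\{1/\ell,2/\ell,\dots,1\}$ with $\theta\ge\theta_0$, do the following. In each block, use the Reed--Solomon list decoder to find the polynomials of degree at most $3d$ that agree with the received block on at least a $\theta$ fraction of $I$. There are at most $2/\theta$ of them. Use their values at $\omega$ as the list at $y$, and run the decoder of Proposition \ref{prop:code}. Among all outputs, keep those that have coefficients in $\F_q$ and agreement fraction at least $\sqrt\eps$ with the received word.

To prove correctness, fix $F\in\cP_d$. Let $\beta(\theta)$ be the fraction of blocks in which $F$ has agreement fraction at least $\theta$. The run with threshold $\theta$ finds $F$ if $\beta(\theta)>\sqrt{2\delta/\theta}$. Suppose that no run finds $F$. Since $\beta(\theta)=\beta(\lceil\theta\ell\rceil/\ell)$, we then have $\beta(\theta)\le\sqrt{2\delta/\theta}$ for every real $\theta\in[\theta_0,1]$. The overall agreement fraction of $F$ is
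\[
\int_0^1\beta(\theta)\,d\theta\le\theta_0+2\sqrt{2\delta}\le\Big(\frac12+\frac1{\sqrt8}\Big)\sqrt\eps<\sqrt\eps .
\]
So every codeword within relative distance $1-\sqrt\eps$ of the received word is found.
\end{proof}

\end{document}
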